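\documentclass[leqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\q}[1]{\overline{#1}}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Q}{\mathscr Q}
\newcommand{\Z}{\mathbf Z}
\let\le\leqslant
\let\ge\geqslant

\title{Almost lossless uniform growth in small cancellation quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that uniform uniform exponential growth passes in both directions between a group acting acylindrically on a hyperbolic space and its geometric $C'(\lambda,\mu)$-small cancellation quotients, for universal $\lambda$ and $\mu$. Acylindricity can be replaced by a condition on the stabilisers of the relator axes. Below a universal threshold, the optimal growth constants of the group and of the quotient agree up to a factor that tends to $1$ as $\lambda\to0$ and $\mu\to\infty$. This improves a theorem of Legaspi and Steenbock, in which the relators satisfy the stronger condition $C''(\lambda,\mu)$, the parameters depend on the action, and a factor $10^8$ is lost. As a consequence, uniform growth survives suitable infinite sequences of quotients. We also show that the underlying comparison of growth rates fails without a bound on finite subgroups.
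\end{abstract}

\maketitle

\section{Introduction}

The \emph{exponential growth rate} of a finite symmetric subset $U$ of a group $G$ is
\[
\omega(U)=\lim_{n\to\infty}\frac1n\log|U^n|=\inf_{n\ge1}\frac1n\log|U^n|.
\]
Adding the identity to $U$ does not change it, so we always assume $1\in U$. Let $\xi(G)\in[0,\infty]$ be the infimum of $\omega(U)$ over all $U$ such that $\langle U\rangle$ is not virtually nilpotent. One says that $G$ has \emph{uniform uniform exponential growth} if $\xi(G)>0$.

Hyperbolic groups have this property \cite{Ko,AL,BF}. An acylindrical action on a hyperbolic space does not imply it, since Sauer and Schesler constructed an acylindrically hyperbolic group of non-uniform exponential growth \cite{SS}. It is therefore useful to know which constructions preserve the property. Legaspi and Steenbock showed that certain small cancellation quotients do \cite[Theorem 1.4]{LS}. For a $(\kappa,N)$-acylindrical action of $G$ on a $\delta$-hyperbolic space, they find $\lambda_0=\lambda_0(N)$ and $\mu_0=\mu_0(N,\kappa,\delta)$ such that every $C''(\lambda_0,\mu_0)$-quotient $\q G$ satisfies
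\[
\xi(\q G)\ge\min\{10^{-8}\xi(G),\,10^{-5}\log2\},
\]
and the same inequality with $G$ and $\q G$ exchanged.

\subsection{Growth of small cancellation quotients.}
We make the small cancellation parameters independent of the action. We also work under the weaker $C'$-condition, in which a piece is compared only with the relators containing it. This extension was proposed in \cite[Remark 1.13]{LS}.

\begin{thm}\label{T:essence}
There are universal constants $\lambda_0,\mu_0>0$ with the following property. Let $G$ act acylindrically on a hyperbolic geodesic space, and let $\q G$ be a $C'(\lambda_0,\mu_0)$-small cancellation quotient of $G$. Then $G$ has uniform uniform exponential growth if and only if $\q G$ does.
\end{thm}

The quantitative statement needs some notation. Let $\delta>0$, and let $G$ act by isometries on a $\delta$-hyperbolic geodesic space $X$.

\emph{Small cancellation.} As in \cite[Section 6]{LS}, a \emph{loxodromic moving family} is a $G$-invariant set $\Q$ of pairs $(H,Y)$, where $H$ is a loxodromic subgroup and $Y$ is its invariant cylinder. The cylinder is a $2\delta$-quasi-convex neighbourhood of the quasi-geodesic lines joining the two limit points of $H$. Let $T(H)$ be the infimum of the translation lengths of the non-trivial elements of $H$, and let $T(\Q)$ be the infimum of the $T(H)$. The family satisfies the \emph{$C'(\lambda,\mu)$-condition} if $T(H)>\mu\delta$ for all $(H,Y)\in\Q$, and
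\[
\diam\bigl(Y_1^{+20\delta}\cap Y_2^{+20\delta}\bigr)<\lambda\,T(H_1)
\quad\text{for all distinct }(H_1,Y_1),(H_2,Y_2)\in\Q.
\]
Here $Y^{+a}$ is the $a$-neighbourhood of $Y$. The $C''(\lambda,\mu)$-condition has $T(\Q)$ in place of $T(H_1)$. We write $\q G$ for the quotient of $G$ by the subgroup generated by all the $H$, and $\q U$ for the image of $U$ in $\q G$.

\emph{Tameness.} We call $\Q$ \emph{$N$-tame} if, for each $(H,Y)\in\Q$, the group $\Stab(Y)$ is virtually cyclic and its finite subgroups have order at most $N$. For a $(\kappa,N)$-acylindrical action, every family is $2N$-tame \cite[Section 2.4 and proof of Proposition 3.1]{LS}.

\emph{Main theorem.} Put $\xi_*(G)=\min\{\xi(G),\frac1{44}\log2\}$.

\begin{thm}\label{T:main}
There are universal constants $\eta_0\in(0,1)$ and $C>0$ with the following property. Let $G$ act by isometries on a $\delta$-hyperbolic geodesic space. Let $\Q$ be an $N$-tame loxodromic moving family satisfying $C'(\lambda,\mu)$, where $\eta=\lambda+1/\mu\le\eta_0$. Then
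\[
\frac{\xi_*(G)}{1+\varepsilon}\ \le\ \xi_*(\q G)\ \le\ \xi_*(G),
\qquad\text{where }\ \varepsilon=C\eta\log\frac N\eta .
\]
\end{thm}

This implies Theorem \ref{T:essence} and the growth estimates of \cite[Theorem 1.4]{LS}. The constant $\kappa$ plays no role, and $N$ enters only through $\varepsilon$.

\begin{rem}
Some truncation of $\xi$ is necessary. The free group $\langle a,b\rangle$ has $\xi=\log3$. Its quotient by $a^{6j}$ contains $\Z/2*\Z/3$, which has a generating set with growth rate $\frac12\log2$.
\end{rem}

\subsection{Growth of a given subset.}
For a fixed generating set, suitable quotients are known to have growth rates close to that of the group \cite{Co13,DY}. For Theorem \ref{T:main} one needs an estimate that holds simultaneously for all sets of small energy. The \emph{energy} of $U$ is $L(U)=\inf_{x\in X}\max_{u\in U}|ux-x|$.

\begin{thm}\label{T:set}
In the setting of Theorem \ref{T:main}, every finite symmetric $U\subset G$ with $L(U)\le\eta T(\Q)$ satisfies $\omega(\q U)\le\omega(U)\le(1+\varepsilon)\,\omega(\q U)$.
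\end{thm}

One might hope to remove $N$ from this estimate. That is impossible, even if $1+\varepsilon$ is replaced by an arbitrary constant.

\begin{thm}\label{T:example}
For all $\lambda,\mu,c>0$ there are a group $G$ acting acylindrically on a tree, a $C''(\lambda,\mu)$-family $\Q$, and a finite symmetric set $U\subset G$ such that $L(U)\le\lambda T(\Q)$ and $\omega(\q U)<c\,\omega(U)$.
\end{thm}

\begin{rem}
We do not decide whether $N$ can be removed from Theorem \ref{T:main} itself. Also, our constant $\eta_0$ is small, and the proof does not reach the classical range $\lambda<1/6$.
\end{rem}

\subsection{Iterated quotients.}
Since the loss in Theorem \ref{T:main} can be made summable, the theorem can be applied infinitely often.

\begin{cor}\label{C:limit}
Let $G_0\to G_1\to\cdots$ be a sequence of quotient maps as in Theorem \ref{T:main}, with errors $\varepsilon_0,\varepsilon_1,\dots$. The direct limit $G_\infty$ satisfies
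\[
\xi_*(G_\infty)\ge\xi_*(G_0)\prod_i(1+\varepsilon_i)^{-1}.
\]
In particular, if $G_0$ has uniform uniform exponential growth and $\sum\varepsilon_i<\infty$, then so does $G_\infty$.
\end{cor}

\subsection{Strategy of proof.}
We measure projections to the axis of each relator in units of the length of that relator. The $C'$-condition then yields the projection axioms of Bestvina, Bromberg and Fujiwara \cite{BBF}, which we use in the sharp form of \cite{BBFS}. The relators become a spinning family in the sense of Clay, Mangahas and Margalit \cite{CMM}. Section \ref{S:sc} shows that the quotient again acts on a projection system. It adapts the windmills of \cite{DGO,CMM} and the shortening and bending arguments of \cite{DHS,CM}.

As in \cite{CS,LS}, we distinguish large and small energy. Sets of large energy have growth rate at least $\frac1{44}\log2$, by a variant of arguments in \cite{BH,BF}. For a set $U$ of small energy, let $n$ be the first exponent for which $U^n$ produces a large projection. We show that the ball of radius $m$ in $\langle\q U\rangle$ already determines $\omega(\q U)$, with small relative error, once $m\gg n\log N$. The proof joins arbitrary elements by short connectors, an idea used in \cite{FS,Ya}. On the other hand, balls of radius comparable to $n/\eta$ inject into $\q G$. Comparing the two radii gives Theorem \ref{T:set}. This replaces the counting of shortening-free words in \cite{LS}.

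\section{Projection geometry}

\subsection{Projection systems.}

\begin{df}
A \emph{projection system} for $G$ with constant $\theta>0$ is a $G$-set $\Y$ with at least two elements, called \emph{domains}, together with a pseudometric $d_Y$ on $\Y\setminus\{Y\}$ for each $Y\in\Y$. We require $d_{gY}(gA,gB)=d_Y(A,B)$ for all $g\in G$, and:
\begin{itemize}
\item[(P1)] if $d_Y(A,B)>\theta$, then $d_A(Y,B)=0$;
\item[(P2)] given $A$ and $B$, only finitely many $Y$ satisfy $d_Y(A,B)>\theta$.
\end{itemize}
A \emph{pair stabiliser} is the intersection of the stabilisers of two distinct domains.
\end{df}

Any assertion about $d_Y(A,B)$ includes the assertion $A,B\ne Y$. Dividing the pseudometrics by any number at least $\theta$ gives a system with constant $1$. Unless stated otherwise, $\theta=1$.

A \emph{point} is an ordered pair $p=(O,E)$ of distinct domains. As an argument of $d_Y$, it stands for $O$ if $Y\ne O$, and for $E$ if $Y=O$. For points $p,p'$ and a finite set $U\subset G$, put
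\[
D(p,p')=\sup_Yd_Y(p,p'),\qquad L(U,p)=\max_{u\in U}D(p,up).
\]
Then $D$ is a $G$-invariant pseudometric. Below, $x$ and $y$ denote domains or points. Axiom (P2) holds for them. For distinct domains $Y,Z$, axiom (P1) and the triangle inequality give
\begin{align}
d_Y(x,Z)>1&\ \Longrightarrow\ d_Z(x,Y)=0,\label{E:B}\\
d_Y(x,y)>2&\ \Longrightarrow\ d_Z(x,Y)=0\ \text{ or }\ d_Z(y,Y)=0.\label{E:B2}
\end{align}
Let $I(x,y)=\{Y:d_Y(x,y)>2\}$. The following facts are as in \cite[Section 2]{BBFS}.

\begin{lem}\label{L:order}\leavevmode
\begin{enumerate}
\item The set $I(x,y)$ is totally ordered by declaring $Z<Z'$ when $d_{Z'}(x,Z)=d_Z(Z',y)=0$. If $Z<Z'<Z''$, then $Z'\in I(Z,Z'')$.
\item If $P\in I(A,B)$, then $I(A,B)=I(A,P)\sqcup\{P\}\sqcup I(P,B)$, in this order. Moreover, $d_Z(P,B)=0$ for $Z\in I(A,P)\cup\{A\}$, and $d_Z(A,P)=0$ for $Z\in I(P,B)\cup\{B\}$.
\item If $d_Z(x,y)>1$ and $d_{Z'}(x,Z)>1$, then $d_{Z'}(x,y)=d_{Z'}(x,Z)$. In particular, $\{Z':d_{Z'}(x,Z)>1\}\subset\{Z':d_{Z'}(x,y)>1\}\setminus\{Z\}$.
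\end{enumerate}
\end{lem}

\begin{proof}
Let $Z,Z'\in I(x,y)$ be distinct. By \eqref{E:B2}, exactly one of $d_{Z'}(x,Z)$ and $d_{Z'}(y,Z)$ vanishes. By \eqref{E:B}, the two cases give $Z<Z'$ and $Z'<Z$ respectively. If $Z<Z'<Z''$, then $d_{Z'}(Z,Z'')=d_{Z'}(x,y)>2$. Hence $d_Z(Z'',y)=d_Z(Z',y)=0$, and $Z<Z''$. This proves (i). Part (ii) follows from (P1) and \eqref{E:B2}. In (iii) we have $d_Z(x,Z')=0$, so $d_Z(y,Z')>1$, so $d_{Z'}(y,Z)=0$.
\end{proof}

\subsection{Chains.}
A sequence of domains $(Y_i)$ is a \emph{chain} if all its \emph{angles} $d_{Y_i}(Y_{i-1},Y_{i+1})$ exceed $2$. For a bi-infinite chain, let $S_i$ be the set of all $x\ne Y_i$ with $d_{Y_i}(Y_{i-1},x)>1$.

\begin{lem}\label{L:chain}\leavevmode
\begin{enumerate}
\item The terms of a chain are distinct, and $d_{Y_i}(Y_{i+1},Y_j)=d_{Y_j}(Y_{j-1},Y_i)=0$ for $i<j$.
\item If $Z$ is not a term of the chain $Y_0,\dots,Y_n$, then $d_Z(Y_0,Y_n)=d_Z(Y_i,Y_{i+1})$ for some $i$.
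\item Let the chain be bi-infinite. Then $S_{i+1}\subset S_i$. If $x\in S_{i+1}$ and $y\notin S_{i-1}$, then
\begin{equation}\label{E:shadow}
d_{Y_i}(x,Y_{i+1})=d_{Y_i}(y,Y_{i-1})=0.
\end{equation}
If moreover $y$ is a domain, then $d_y(x,Y_i)=0$. If $x$ is a domain, then $d_x(y,Y_i)=0$.
\item Every domain or point lies in some, but not all, of the sets $S_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (P1) by induction on $j-i$. For (ii), part (i) and \eqref{E:B2} show that every $i$ satisfies $d_Z(Y_0,Y_i)=0$ or $d_Z(Y_i,Y_n)=0$. Take the largest $i<n$ of the first kind.

In (iii), the first equality of \eqref{E:shadow} is \eqref{E:B}, and it implies $x\in S_i$. For the second, either $y=Y_{i-1}$ or $d_{Y_{i-1}}(y,Y_i)>1$, and \eqref{E:B} applies again. Thus $d_{Y_i}(x,y)>2$, which gives the last two assertions. If $x$ violated (iv), then infinitely many $i$ would satisfy $d_{Y_i}(Y_0,x)>1$, contrary to (P2).
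\end{proof}

\subsection{From small cancellation to spinning families.}
Subgroups $H_Y\le\Stab(Y)$, for $Y\in\Y$, form an \emph{$R$-spinning family} if $gH_Yg^{-1}=H_{gY}$ for all $g\in G$, and $d_Y(Z,hZ)\ge R$ for all $h\in H_Y\setminus\{1\}$ and $Z\ne Y$.

We use the following result \cite[Theorem 4.1]{BBFS}. Suppose that $G$ acts on a collection of metric spaces, preserving the metrics and given projections $\pi_Y(A)\subset Y$. Put $d^\pi_Y(A,B)=\diam(\pi_Y(A)\cup\pi_Y(B))$, and assume the following for some $\theta_0>0$.
\begin{itemize}
\item We have $d_Y^\pi(A,A)\le\theta_0$.
\item If $d^\pi_Y(A,B)>\theta_0$, then $d^\pi_A(Y,B)\le\theta_0$.
\item Given $A$ and $B$, only finitely many $Y$ satisfy $d^\pi_Y(A,B)>\theta_0$.
\end{itemize}
Then there are $G$-invariant symmetric functions $e_Y$, satisfying the triangle inequality and $|e_Y-d^\pi_Y|\le2\theta_0$, such that $e_Y(A,B)>11\theta_0$ implies $e_A(Y,\cdot)=e_A(B,\cdot)$. Consequently, the functions
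\[
d_Y(A,B)=\frac1{11\theta_0}\sup_{W\ne Y}|e_Y(A,W)-e_Y(B,W)|
\]
form a projection system with constant $1$, and
\begin{equation}\label{E:BBFS}
d^\pi_Y-5\theta_0\le11\theta_0\,d_Y\le d_Y^\pi+2\theta_0.
\end{equation}

\begin{prop}\label{P:geom}
There is a universal constant $C_1\ge1$ with the following property. Let $\Q$ be a $C'(\lambda,\mu)$-family with at least two elements, where $\eta=\lambda+1/\mu\le1/C_1$. Then its cylinders form a projection system $\Y$, and its subgroups form a $(C_1\eta)^{-1}$-spinning family. Moreover:
\begin{enumerate}
\item if $\Q$ is $N$-tame, then pair stabilisers have order at most $N$;
\item if $L(U)\le\eta T(\Q)$ and $\langle U\rangle$ fixes no cylinder, then $L(U,p)\le5$ for some point $p$ of $\Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Cylinders are unbounded, so the $C'$-condition shows that $Y$ determines its subgroup $H_Y$. Put $T_Y=T(H_Y)$. Let $\pi_Y(x)$ be the set of $y\in Y$ with $|x-y|\le d(x,Y)+\delta$. We write $O(\delta)$ for universal multiples of $\delta$, and use two standard facts on quasi-convex sets \cite[Section 2]{Co14}.
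\begin{itemize}
\item If $y\in\pi_Y(x)$ and $y'\in\pi_Y(x')$, then $|y-y'|\le|x-x'|+O(\delta)$. Unless $|y-y'|=O(\delta)$, a subsegment of $[x,x']$ of length at least $|y-y'|-O(\delta)$ lies in $Y^{+O(\delta)}$.
\item We have $\diam(Y^{+a}\cap Z^{+a})\le\diam(Y^{+20\delta}\cap Z^{+20\delta})+2a+O(\delta)$.
\end{itemize}
For distinct cylinders $Y,Z$, they imply
\begin{equation}\label{E:piece}
\diam\pi_Y(Z)\le\lambda T_Y+O(\delta).
\end{equation}
Next let $x\in X$ and $z\in\pi_Z(x)$. If $\pi_Y(x)$ is not $O(\delta)$-close to $\pi_Y(Z)$, then $[x,z]$ passes $O(\delta)$-close to $Y$. Every point of $[x,z]$ has $z$ as a projection on $Z$, so $z$ is then $O(\delta)$-close to $\pi_Z(Y)$.

Consider the collection of all cylinders $Y$, with metrics divided by $T_Y$, together with all one-point subsets of $X$. Let $\theta_0=C_2\eta$ for a large universal constant $C_2$. Since $\delta<T_Y/\mu$, the previous paragraph gives the first two hypotheses above.

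For the third, fix $a\in A$ and $b\in B$. If $d^\pi_Y(A,B)>\theta_0$, then $[a,b]$ has a subsegment of length at least $\theta_0T_Y/2$ in $Y^{+O(\delta)}$. The subsegments for distinct $Y$ and $Z$ overlap in length at most $\lambda\min\{T_Y,T_Z\}+O(\delta)$. Their midpoints are therefore $\delta$-separated, and there are finitely many of them.

We obtain a projection system, and let $\Y$ be its restriction to the cylinders. If $h\in H_Y\setminus\{1\}$, then $d_Y^\pi(Z,hZ)\ge1$. By \eqref{E:BBFS}, the family is $(22\theta_0)^{-1}$-spinning when $\theta_0\le1/10$.

(i) The group $\Stab(Y)\cap\Stab(Z)$ preserves the bounded set $\pi_Y(Z)$. As $\Stab(Y)$ is virtually cyclic and contains a loxodromic element, this subgroup is finite.

(ii) Choose $x\in X$ that minimises the energy of $U$ up to $\delta$. By \eqref{E:BBFS}, $d_Y(x,ux)\le1$ for all $u\in U$ and $Y\in\Y$. By Lemma \ref{L:order}(iii), there is $O\in\Y$ with $d_Z(x,O)\le1$ for all $Z\in\Y\setminus\{O\}$. Choose $v\in U$ with $vO\ne O$. Then $d_O(x,vO)\le d_O(x,vx)+d_{v^{-1}O}(x,O)\le2$. The point $p=(O,vO)$ thus satisfies $d_Z(x,p)\le2$ for all $Z\in\Y$, and $L(U,p)\le5$.
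\end{proof}

\section{Ping-pong in powers of $U$}

In this section, $G$ acts on a projection system whose pair stabilisers have order at most $N$. We fix a finite symmetric set $U\ni1$ and put $\Gamma=\langle U\rangle$. An element $a$ is \emph{straight} if $(a^iY)_{i\in\Z}$ is a chain for some domain $Y$.

\subsection{The case of large energy.}

\begin{lem}\label{L:semigroup}
If $U^j$ contains a straight element, then either $\Gamma$ is virtually cyclic or $\omega(U)\ge\frac{\log2}{7j+2}$.
\end{lem}

\begin{proof}
Let $a\in U^j$, and let $Y_i=a^iY$ be a chain. By Lemma \ref{L:chain}(iii) and (iv), for each domain $Z$ the function $d_Z(Y_i,\cdot)$ is eventually constant as $i\to\pm\infty$. These limits define two \emph{ends} $\alpha^\pm$. We allow ends as arguments of the $d_Z$, and identify two ends if all $d_Z$ vanish on the pair. Ends satisfy \eqref{E:B}, so Lemmas \ref{L:order}(i) and \ref{L:chain}(iii) apply to them. In particular, an end that lies in every $S_i$ is $\alpha^+$, and an end that lies in no $S_i$ is $\alpha^-$.

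The ordered set $I(\alpha^-,\alpha^+)$ contains all the $Y_i$ and has finite intervals, so it is isomorphic to $\Z$. If $\Gamma$ preserves $\{\alpha^-,\alpha^+\}$, it acts on this copy of $\Z$ by isometries with finite kernel, and is virtually cyclic. Otherwise some $u\in U$ does not preserve the pair. Let $b=uau^{-1}$, with chain $(uY_i)$, ends $\beta^\pm$ and associated sets $S_i'$.

Call $(a,b)$ \emph{opposite} if some $Z\in I(\alpha^-,\alpha^+)$ satisfies $d_Z(\alpha^+,\beta^-)=d_Z(\alpha^-,\beta^+)=0$. We claim that $(a,b)$ and $(a,b^{-1})$ are not both opposite. Let $Z$ and $Z'$ be witnesses; they are necessarily distinct. One of $d_Z(Z',\alpha^\pm)$ exceeds $1$, so \eqref{E:B} gives $d_{Z'}(\alpha^+,\beta^-)=0$ or $d_{Z'}(\alpha^-,\beta^+)=0$. Either equality forces $d_{Z'}(\alpha^-,\alpha^+)=0$, a contradiction.

After inverting $b$ if necessary, $(a,b)$ is therefore not opposite. After inverting both elements if necessary, we also have $\alpha^+\ne\beta^+$. By \eqref{E:shadow}, no $i$ satisfies both $\beta^-\in S_{i+1}$ and $\beta^+\notin S_{i-1}$. In particular $\beta^+\ne\alpha^-$. After reindexing, $\beta^+\in S_0\setminus S_1$, and hence $\beta^-\notin S_3$. Symmetrically, we may assume that $\alpha^+\in S'_0\setminus S'_1$ and $\alpha^-\notin S'_3$.

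By Lemma \ref{L:chain}(iii), every domain $Z\in S'_5$ has $d_Z(\alpha^-,\alpha^+)=0$. Thus no $Y_i$ lies in $S'_5$. By the same lemma, $d_{Y_i}(x,\beta^+)=0$ for all $i$ and all $x\in S'_7$. Hence $S'_7\subset S_0\setminus S_1$, and symmetrically $S_7\subset S'_0\setminus S'_1$. The sets $S_7$ and $S'_7$ are therefore disjoint. The element $a^7$ maps their union into $S_7$, and $b^7$ maps it into $S'_7$. Distinct positive words of equal length in $a^7,b^7\in U^{7j+2}$ thus represent distinct elements.
\end{proof}

\begin{prop}\label{P:large}
One of the following holds.
\begin{enumerate}
\item The group $\Gamma$ fixes a domain or is virtually cyclic.
\item We have $\omega(U)\ge\frac1{44}\log2$.
\item There is a point $p$ with $L(U,p)\le22$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that (i) and (ii) fail. By Lemma \ref{L:semigroup}, $U^6$ contains no straight element. We first claim that
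\begin{equation}\label{E:spread}
d_Y(uY,vY)\le6\quad\text{for all $Y$ and all $u,v\in U^3\setminus\Stab(Y)$.}
\end{equation}
Indeed, $d_Y(u^{-1}Y,uY)$ and $d_Y(v^{-1}Y,vY)$ are at most $2$. If \eqref{E:spread} failed, we would have $d_Y(u^{-1}Y,v^{-1}Y)>2$. With $g=u^{-1}v$, the sequence $\dots,Y,u^{-1}Y,gY,gu^{-1}Y,\dots$ would be a chain, and $g$ would be straight.

For each domain $Z$, choose $E_Z\ne Z$ of the form $vZ$ with $v\in U$. Say that $Z$ is \emph{ahead of} $Y$ if $d_Z(Y,E_Z)>8$. In that case $d_Z(Y,v^{-1}Z)>2$ by \eqref{E:spread}, so $Y,Z,vZ,vY$ is a chain. It follows that $Z\in I(Y,vY)$ and $d_Y(Z,E_Y)=d_Y(vY,E_Y)\le6$. In particular, only finitely many domains are ahead of $Y$.

Suppose that $Y_{i+1}$ is ahead of $Y_i$ for all $i\ge0$. Then $d_{Y_i}(Y_{i-1},Y_{i+1})>8-6$, so $(Y_i)$ is a chain. All its later terms are then ahead of $Y_0$, which is impossible. Hence some domain $O$ has no domain ahead of it. The point $p=(O,E_O)$ satisfies $d_Z(p,E_Z)\le8$ for all $Z$. For $u\in U$ we have $uE_{u^{-1}Z}\in U^3Z\setminus\{Z\}$, and so
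\[
d_Z(p,up)\le d_Z(p,E_Z)+d_Z(E_Z,uE_{u^{-1}Z})+d_{u^{-1}Z}(E_{u^{-1}Z},p)\le22.\qedhere
\]
\end{proof}

\subsection{The case of small energy.}
Let $p$ be a point, put $\ell(g)=D(p,gp)$, and assume that $\ell\le1$ on $U^6$. The function $\ell$ is symmetric and subadditive. The \emph{shadow} $\Sh(Y)$ of a domain $Y$ consists of $Y$ and all domains $Z$ with $d_Y(p,Z)>4$.

\begin{lem}\label{L:disjoint}
If $v\in U^6$ and $vY\ne Y$, then $\Sh(Y)\cap\Sh(vY)=\varnothing$.
\end{lem}

\begin{proof}
For any domain $Z$, the inequality $d_Z(p,vZ)>2$ implies $d_Z(vp,vZ)>1$. By \eqref{E:B}, it therefore implies $d_Z(p,v^{-1}Z)=0$.

Suppose that $\varphi=d_Y(p,vY)>3$. Then $Y_i=v^iY$ is a chain with angles $\varphi$. If $d_{Y_i}(p,Y_{i+1})=\varphi$, then $d_{Y_{i-1}}(p,Y_i)\ge\varphi-1>2$. By the first observation, $d_{Y_{i-1}}(p,Y_{i-2})=0$ and $d_{Y_{i-1}}(p,Y_i)=\varphi$. By induction $p$ lies in no $S_i$, contrary to Lemma \ref{L:chain}(iv).

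Hence $d_Y(p,vY)\le3$, and likewise $d_{vY}(p,Y)\le3$. If $Z\in\Sh(Y)$, then $d_{vY}(Z,Y)=0$ by \eqref{E:B}. So $Z\notin\Sh(vY)$.
\end{proof}

The next estimate is the core of the proof. Its constants do not depend on $U$.

\begin{prop}\label{P:small}
Let $g\in U^n$, and let $Y$ be a domain with $d_Y(p,gp)>12$ and $|\Gamma Y|\ge4$. Write $\omega=\omega(U)$.
\begin{enumerate}
\item We have $\omega\ge\frac{\log2}{n+6}$.
\item If $d_Y(p,gp)>23$, then for every $m\ge1$,
\[
|U^m|\le32N(1+\omega M)\,e^{\omega M},\qquad\text{where }M=m+2n+12.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of $s\in\Gamma\setminus\Stab(Y)$ with $d_Y(gp,sY)\le5$ and $d_Y(p,s^{-1}Y)\le5$. For $s,s'\in\Sigma$ we have $d_Y(s^{-1}Y,s'Y)\ge d_Y(p,gp)-10$. Thus, for any $s_1,s_2,\ldots\in\Sigma$, the sequence $Y,s_1Y,s_1s_2Y,\dots$ is a chain. In case (ii), its angles exceed $13$.

Choose $v_1,\dots,v_4\in U^3$ such that the $v_iY$ are distinct, and $w_1,\dots,w_4\in U^3$ such that the $w_jg^{-1}Y$ are distinct. Given $x\in\Gamma$, call $(i,j)$ \emph{good} if
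\[
xv_iY\notin\Sh(w_jg^{-1}Y)\quad\text{and}\quad x^{-1}w_jg^{-1}Y\notin\Sh(v_iY).
\]
By Lemma \ref{L:disjoint}, each condition fails for at most four pairs. So at least eight of the sixteen pairs are good. For a good pair, $s=gw_j^{-1}xv_i$ satisfies $d_Y(gw_j^{-1}p,sY)\le4$ and $d_Y(v_i^{-1}p,s^{-1}Y)\le4$. Hence $s\in\Sigma$. In particular,
\begin{equation}\label{E:many}
|\Sigma\cap U^{m+n+6}|\ge|U^m|/16.
\end{equation}

(i) Take $x=1$. After renumbering, $(1,j)$ and $(2,j)$ are good for some $j$. For $i=1,2$, put $t_i=v_igw_j^{-1}\in U^{n+6}$. Then $t_{i_1}\cdots t_{i_r}v_1=v_{i_1}z$, where $z$ is a non-empty product of elements of $\Sigma$. By Lemma \ref{L:chain}(i), $d_Y(gp,zY)\le5$, so $d_Y(p,zY)>7$. Therefore $t_{i_1}\cdots t_{i_r}v_1Y\in\Sh(v_{i_1}Y)$. The two shadows are disjoint, so the product determines $i_1$, and inductively all the indices. This proves (i).

(ii) Fix $s_0\in\Sigma\cap U^{n+6}$. This element is straight, so Lemma \ref{L:chain}(iv) shows that every $\Gamma$-orbit of domains is infinite. Let $n'$ be least such that $\ell$ exceeds $12$ somewhere on $U^{n'}$. Then $n'>72$, and (i) gives $\omega\ge\frac{\log2}{n'+6}\ge\frac1{2(n'-1)}$. We claim that
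\begin{equation}\label{E:count}
|\{Z:d_Z(p,xp)>13\}|\le1+2\omega M\quad\text{for all }x\in U^M.
\end{equation}
Let $r=\lceil M/(n'-1)\rceil\le1+2\omega M$. Cutting a word for $x$ into pieces gives points $p=p_0,\dots,p_r=xp$ with $D(p_{i-1},p_i)\le12$. To each $Z$ in \eqref{E:count}, assign the least $i$ with $d_Z(p,p_i)>1$. Then $d_Z(p,p_i)\le13$, so $d_Z(p_i,xp)>0$. Suppose that $Z<Z'$ receive the same index. Then $d_{Z'}(Z,p_i)=d_{Z'}(p,p_i)>1$, so $d_Z(p_i,xp)=d_Z(p_i,Z')=0$, a contradiction. The assignment is injective, which proves the claim.

For $s\in\Sigma$, let $\nu(s)$ be the number of domains $Z$ with $d_Z(Y,sY)>13$. For such a $Z$, we have $d_Y(p,Z)=d_Y(p,sY)>1$ and $d_{sY}(sgp,Z)=d_{sY}(sgp,Y)>1$. By \eqref{E:B}, $d_Z(p,sgp)=d_Z(Y,sY)$. Thus \eqref{E:count} shows that $\nu$ takes at most $2(1+\omega M)$ values on $\Sigma\cap U^{m+n+6}$. Also, the map $s\mapsto(sY,ss_0Y)$ is at most $N$-to-one. By \eqref{E:many}, there is a set $\Sigma_0\subset\Sigma\cap U^{m+n+6}$ on which $\nu$ is constant and this map is injective, with
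\[
|\Sigma_0|\ge\frac{|U^m|}{32N(1+\omega M)}.
\]

Let $z=(s_1s_0)\cdots(s_js_0)$ with $s_1,\dots,s_j\in\Sigma_0$. List in order the domains $Z$ with $d_Z(Y,zs_0Y)>13$. By Lemmas \ref{L:chain}(i) and \ref{L:order}(ii), $s_1Y$ is in position $\nu(s_1)+1$, and $s_1s_0Y$ is in position $\nu(s_1)+\nu(s_0)+2$. These positions do not depend on $s_1$. Hence $z$ determines $s_1$, and inductively all the $s_i$. Since $\Sigma_0s_0\subset U^M$, we conclude that $|\Sigma_0|\le e^{\omega M}$.
\end{proof}

\section{Small cancellation theory}\label{S:sc}

Let $(H_Y)$ be an $R$-spinning family on a projection system $\Y$, with $R\ge100$. Let $K$ be the normal subgroup generated by the $H_Y$, and put $\q G=G/K$.

\subsection{Greendlinger's lemma.}
The following is a version of \cite[Proposition 3.2]{CM}. We include a proof because we need universal constants and base points in our sense.

\begin{lem}\label{L:green}
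There is a map $c$ from $K$ to a well-ordered set, invariant under conjugation in $K$, with the following property. For every $k\in K\setminus\{1\}$ and every point $p$, there are a domain $P$ and $h\in H_P$ such that $d_P(p,kp)\ge R/3$ and $c(hk)<c(k)$.
\end{lem}

\begin{proof}
By transfinite induction we build increasing sets $W_\alpha\subset\Y$ that exhaust $\Y$. Each $W_\alpha$ will be invariant under $K_\alpha=\langle H_Z:Z\in W_\alpha\rangle$, and will satisfy:
\begin{itemize}
\item[(a)] $d_Z(A,B)\le4$ for $A,B\in W_\alpha$ and $Z\notin W_\alpha$;
\item[(b)] $K_\alpha$ acts freely on $\Y\setminus W_\alpha$.
\end{itemize}
Start with the empty set, and take unions at limit ordinals.

\emph{Choice of a new domain.} Suppose that $W=W_\alpha\ne\Y$. We choose $Y=Y_\alpha\notin W$ such that $W'=W\cup K_\alpha Y$ satisfies
\begin{equation}\label{E:W}
d_Z(A,B)\le4\quad\text{for }Z\notin W\text{ and }A,B\in W'\setminus\{Z\}.
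\end{equation}
If $W$ is empty, any $Y$ will do. If some $Y\notin W$ lies in $I(A,B)$ with $A,B\in W$, choose it. By \eqref{E:B2}, for $Z\notin W$, every element of $K_\alpha Y\setminus\{Z\}$ is then at $d_Z$-distance $0$ from $W$, and \eqref{E:W} follows from (a).

Otherwise $W$ has $d_Z$-diameter at most $2$ for all $Z\notin W$. Fix $O\in W$. By Lemma \ref{L:order}(iii), there is $Y\notin W$ with $d_Z(O,Y)\le1$ for all $Z\notin W\cup\{Y\}$. For $Z\notin W$, every element of $K_\alpha Y\setminus\{Z\}$ is then within $d_Z$-distance $1$ of $W$, and \eqref{E:W} holds again.

Put $W_{\alpha+1}=\langle K_\alpha,H_Y\rangle W'$, so that $K_{\alpha+1}=\langle K_\alpha,H_Y\rangle$. By \eqref{E:W},
\begin{equation}\label{E:pivot}
d_Y(A,hB)\ge R-4\quad\text{for }A,B\in W'\setminus\{Y\}\text{ and }h\in H_Y\setminus\{1\}.
\end{equation}
Below, $h_i\in H_Y$ and $k_i\in K_\alpha$, and we write $P_i=h_1k_1\cdots h_{i-1}k_{i-1}Y$. By (b), $k_i\ne1$ implies $k_iY\ne Y$.

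\emph{Property \textup{(a)}.} Let $A,B\in W_{\alpha+1}$. After translating the pair by $K_{\alpha+1}$, we may assume that $A\in W'$ and $B=h_1k_1\cdots k_{n-1}h_nB'$ with $B'\in W'$. Choose the translate and the expression so that $n$ is minimal. If $n=0$, apply \eqref{E:W}. Otherwise all $h_i$ and $k_i$ are non-trivial, and $A,B'\ne Y$. By \eqref{E:pivot}, $A,P_1,\dots,P_n,B$ is a chain. Any two consecutive terms lie in a common $K_{\alpha+1}$-translate of $W'$. Lemma \ref{L:chain}(ii) and \eqref{E:W} now give (a) for $\alpha+1$.

\emph{Cyclic words.} Let $k=h_1k_1\cdots h_nk_n$, where $n\ge1$ and all $h_i\ne1$. Call this word \emph{reduced} if $n=1$ or all $k_i\ne1$. Extend the $P_i$ to all $i\in\Z$ by $P_{i+n}=kP_i$. We claim that, for a reduced word and any point $p$, some $i$ satisfies $d_{P_i}(p,kp)\ge R/3$.

This is clear if $n=1$ and $k_1=1$. Otherwise $(P_i)$ is a chain with angles at least $R-4$, by \eqref{E:pivot}. Take $i$ with $p\in S_i\setminus S_{i+1}$, so that $kp\in S_{i+n}$. If $n\ge2$, then \eqref{E:shadow} gives $d_{P_{i+1}}(p,kp)\ge R-5$. If $n=1$, then
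\[
d_{P_i}(p,kp)=d_{P_i}(p,P_{i+1}),\qquad
d_{P_{i+1}}(p,kp)\ge d_{P_{i+1}}(P_i,kp)-1=d_{P_i}(P_{i-1},p)-1.
\]
The sum of these two numbers is at least $R-5$, and the claim follows.

\emph{Property \textup{(b)}.} Every element of $K_{\alpha+1}$ is conjugate in $K_{\alpha+1}$ to an element of $K_\alpha$ or to a reduced word. Non-trivial elements of $K_\alpha$ fix no $Z\notin W_{\alpha+1}$, by induction. Reduced words fix no such $Z$, by the claim applied to a point $(Z,E)$.

\emph{The map $c$.} For $k\ne1$, let $c(k)$ be the lexicographically least $(\alpha,n)$ such that $k$ is conjugate in $K$ to a word $h_1k_1\cdots h_nk_n$ at stage $\alpha$, with $n\ge1$. Let $c(1)$ be smaller than all these pairs. A word that realises $c(k)$ is reduced, and we may assume that it equals $k$. Take $P=P_i$ from the claim. For a suitable $h\in H_P$, the element $hk$ is conjugate to the same word with one letter $h_j$ deleted. Hence $c(hk)<c(k)$.
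\end{proof}

In particular, $K\cap\Stab(Y)=H_Y$. Indeed, if $k\ne1$ fixes $Y$, then Lemma \ref{L:green} applied to a point $(Y,E)$ must return $P=Y$, and we conclude by induction on $c(k)$.

\subsection{Taut pairs.}
Define a pseudometric by $\angle_Y(A,B)=\inf_{h\in H_Y}d_Y(A,hB)$. It agrees with $d_Y(A,B)$ whenever $d_Y(A,B)\le R/2$. A pair $(A,B)$ of distinct domains is \emph{taut} if $\angle_Y(A,B)>2$ for all $Y\in I(A,B)$. For example, a pair with $d_Y(A,B)\le R/2$ for all $Y\ne A,B$ is taut. We denote images in $\q\Y=\Y/K$ by a bar.

Let $P\in I(A,B)$. By Lemma \ref{L:order}(ii), $(A,B)$ is taut if and only if $(A,P)$ and $(P,B)$ are taut and $\angle_P(A,B)>2$. In that case, for $h\in H_P$, the pair $(A,hB)$ is again taut, and
\[
I(A,hB)=I(A,P)\sqcup\{P\}\sqcup hI(P,B),\qquad d_A(B,hB)=0.
\]
We say that $(A,hB)$ is obtained by \emph{bending}.

\begin{lem}\label{L:taut}\leavevmode
\begin{enumerate}
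\item If $(A,B)$ is taut, then $\q A\ne\q B$.
\item Let $(Y,A)$ and $(Y,B)$ be taut, with $\q A=\q B$. Then $\angle_Y(A,B)=0$, and the sets $I(Y,A)$ and $I(Y,B)$ have the same image in $\q\Y$. If these sets are empty, then $B\in H_YA$.
\item Any two distinct elements of $\q\Y$ lift to a taut pair $(A,B)$ such that $d_P(A,B)\le\max\{\angle_P(A,B),2\}+5$ for all $P\ne A,B$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) and (ii), suppose that $B=kA$ with $k\in K\setminus\{1\}$. Apply Lemma \ref{L:green} to a point $(A,E)$, obtaining $P$ and $h$. If $P=A$ or $P=B$, we replace $k$ by $kh$ or $hk$ respectively. This lowers $c(k)$ without changing $A$ or $B$. Otherwise $d_P(A,B)>4$.

In (i), we then bend $(A,B)$ to $(A,hkA)$. The process never stops, which is impossible.

In (ii), either $P=Y$, or $P\in I(Y,B)$, or $P\in I(Y,A)$. In the first two cases, replace $(B,k)$ by $(hB,hk)$. In the third, replace $(A,k)$ by $(h^{-1}A,kh)$. These moves lower $c(k)$. They preserve tautness, the number $\angle_Y(A,B)$, and the images of the two sets. So we eventually reach $A=B$. If the sets are empty, then only the move with $P=Y$ changes $A$ or $B$.

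(iii) Put $\Phi(A,B)=\sum_Z(d_Z(A,B)-2)_+$, and choose lifts that minimise $\Phi$ up to an error less than $1$. Let $P\in I(A,B)$ and $h\in H_P$, and put $B'=hB$. By Lemma \ref{L:order}(ii),
\[
\Phi(A,B)=\Phi(A,P)+\Phi(P,B)+d_P(A,B)-2.
\]
Call $Z\in I(A,B')\setminus\{P\}$ \emph{exceptional} if $d_Z(A,P)$ and $d_Z(P,B')$ are both non-zero. Suppose that $Z<Z'$ are exceptional. Then $d_Z(P,Z')\ne0$, so (P1) gives $d_{Z'}(A,P)=d_{Z'}(Z,P)\le1$. Symmetrically, $d_Z(P,B')\le1$. The middle one of three exceptional domains would thus have $d_Z(A,B')\le2$. So there are at most two, and the triangle inequality gives
\[
\Phi(A,B')\le\Phi(A,P)+\Phi(P,B)+(d_P(A,B')-2)_++4.
\]
Comparing the two displays proves the stated bound. If $\angle_P(A,B)\le2$, the bound gives $d_P(A,B)\le7$, so that $d_P(A,B)=\angle_P(A,B)\le2$. Hence the pair is taut.
\end{proof}

\subsection{The quotient system.}
For $\q A,\q B\ne\q Y$, choose lifts such that $(Y,A)$ and $(Y,B)$ are taut, and put
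\[
\q d_{\q Y}(\q A,\q B)=\angle_Y(A,B).
\]
By Lemma \ref{L:taut}, this is a well-defined $\q G$-invariant family of pseudometrics.

\begin{prop}\label{P:quotient}
The set $\q\Y$ is a projection system for $\q G$ with constant $2$. Moreover:
\begin{enumerate}
\item if $(A,B)$ is taut, then the domains $\q Y$ with $\q d_{\q Y}(\q A,\q B)>2$ are exactly the images of the $Y\in I(A,B)$, and for these $\q d_{\q Y}(\q A,\q B)=\angle_Y(A,B)$;
\item $\Stab(\q Y)\cong\Stab(Y)/H_Y$;
\item if the pair stabilisers of $G$ have order at most $N$, then so do those of $\q G$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{L:order}(iii), taut pairs exist, so $|\q\Y|\ge2$. If $(A,B)$ is taut and $Y\in I(A,B)$, then $(Y,A)$ and $(Y,B)$ are taut. This gives one half of (i).

Conversely, let $(Y,A')$ and $(Y,B')$ be taut with $\angle_Y(A',B')>2$. Then $(A',B')$ is taut and $Y\in I(A',B')$. By Lemma \ref{L:taut}(ii), the image of $I(A',B')$ depends only on the images of $A'$ and $B'$. This proves (i), and hence (P2). Axiom (P1) holds because $\angle_{A'}(Y,B')\le d_{A'}(Y,B')=0$. Part (ii) follows from $K\cap\Stab(Y)=H_Y$.

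For (iii), let $(A,B)$ be taut, and let $\q g$ fix $\q A$ and $\q B$. Let $P$ be the least element of $I(A,B)$, or $P=B$ if this set is empty. Then $I(A,P)=\varnothing$, while $I(A,P')\ne\varnothing$ for every other $P'\in I(A,B)$. By (i), $\q g$ fixes $\q P$. Choose a lift $g$ that fixes $A$. By Lemma \ref{L:taut}(ii), $gP\in H_AP$. Thus $\q g$ has a lift in $\Stab(A)\cap\Stab(P)$.
\end{proof}

\section{Growth in small cancellation groups}

We keep the notation of Section \ref{S:sc}, and assume that the pair stabilisers of $G$ have order at most $N$.

\begin{prop}\label{P:compare}
Let $L(U,p)\le L$, where $L\ge1$ and $\tau=R/(3L)\ge1200$. Suppose that $\Gamma=\langle U\rangle$ is infinite and fixes no domain. Then
\[
\omega(U)\le\Bigl(1+1200\,\frac{\log(N\tau)}\tau\Bigr)\,\omega(\q U).
\]
Moreover, if $\Gamma\cap K\ne\{1\}$, then $\omega(\q U)>0$.
\end{prop}

\begin{proof}
We may assume that $\Gamma\cap K\ne\{1\}$. Divide all the $d_Y$ by $3L$. The system still has constant $1$, the family is $\tau$-spinning, and $\ell(g)=D(p,gp)$ is at most $1/3$ on $U$. We form the quotient system after this rescaling. All $\Gamma$-orbits of domains are infinite, since pair stabilisers are finite.

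Write $p=(O,E)$. By Lemma \ref{L:order}(iii) and (P1), we may replace $E$ so that $I(O,E)=\varnothing$, without changing $\ell$. Then $(O,E)$ is taut and defines a point $\q p$ of $\q\Y$. If $\ell(x)\le\tau/2$, then $xO=O$ or $(O,xO)$ is taut. By Proposition \ref{P:quotient}(i) and the definition of $\q d$, the values $d_Y(p,xp)$ that exceed $2$ are exactly the values $\q d_{\q Y}(\q p,\q x\,\q p)$ that exceed $2$, at corresponding domains.

By Lemma \ref{L:green}, $\ell\ge\tau/3$ on $K\setminus\{1\}$. So there is a least $n$ for which some $g\in U^n$ and some $Y$ satisfy $d_Y(p,gp)>46$. We have $n>138$ and $\ell(g)\le47$. By Lemma \ref{L:order}(iii), $d_Z(p,Y)\le47$ for all $Z\ne Y$. Choose $v_1,\dots,v_4\in U^3$ such that the $v_iY$ are distinct. Then $d_Z(v_iY,v_jY)\le47+2+47$ for all $Z\ne v_iY,v_jY$. These pairs are taut, so the four domains have distinct images in $\q\Y$.

Thus Proposition \ref{P:small} applies to $\q U$, $\q p$, $\q g$ and $\q Y$, for the pseudometrics $\q d/2$. Write $\q\omega=\omega(\q U)$. Part (i) gives
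\[
\q\omega\ge\frac{\log2}{n+6}\ge\frac1{2(n-1)}>0.
\]
Let $j=\lfloor\tau/300\rfloor\ge4$ and $m=j(n-1)$. Since $\ell\le46$ on $U^{n-1}$, we have $\ell\le92j<\tau/3$ on $U^{2m}$. Hence $U^m$ injects into $\q G$. Also $m+2n+12\le(1+3/j)m\le2m$. Put $y=\q\omega m\ge j/2$. Part (ii) gives
\[
\frac{\omega(U)}{\q\omega}\le\frac{\log|\q U^m|}{y}\le1+\frac3j+\frac{\log\bigl(32N(1+2y)\bigr)}y
\le1+\frac{3+2\log\bigl(32N(1+j)\bigr)}j ,
\]
where the last step uses that the preceding fraction decreases with $y$. Finally, $j\ge\tau/400$, $32(1+j)\le\tau$ and $3\le\log\tau$.
\end{proof}

\begin{thm}\label{T:spin}
Let $R\ge2\cdot10^5$ and $\varepsilon=2\cdot10^5\log(NR)/R$. Then
\begin{align*}
\xi(\q G)&\ge\min\Bigl\{\frac{\xi(G)}{1+\varepsilon},\ \frac{\log2}{44},\ \inf_Y\xi\bigl(\Stab(Y)/H_Y\bigr)\Bigr\},\\
\xi(G)&\ge\min\Bigl\{\xi(\q G),\ \frac{\log2}{44},\ \inf_Y\xi\bigl(\Stab(Y)\bigr)\Bigr\}.
\end{align*}
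\end{thm}

\begin{proof}
Let $\q U\subset\q G$ generate a subgroup that is not virtually nilpotent. By Proposition \ref{P:quotient}(ii), we may assume that this subgroup fixes no domain. By Proposition \ref{P:large}, applied to $\q d/2$, we may also assume that $L(\q U,\q p)\le44$ for some point $\q p$. Lift $\q p$ to a taut pair $p=(O,E)$. We claim that each $\q u\in\q U$ has a lift $u$ with $D(p,up)\le49$.

If $\q u$ fixes $\q O$, choose a lift $u\in\Stab(O)$. Then $\angle_O(E,uE)\le44$. After multiplying $u$ by an element of $H_O$, we have $D(p,up)=d_O(E,uE)\le45$.

Otherwise, choose $u$ such that $(O,uO)$ is as in Lemma \ref{L:taut}(iii). By Proposition \ref{P:quotient}(i), $d_Z(O,uO)\le49$ for all $Z\ne O,uO$. Moreover, $\angle_O(E,uO)$ and $\angle_O(E,u^{-1}O)$ are at most $44$. Replacing $u$ by $huh'$ for suitable $h,h'\in H_O$ preserves the first bound, and makes $d_O(E,uO)$ and $d_O(E,u^{-1}O)$ at most $45$. This proves the claim.

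Let $U$ consist of these lifts, their inverses and $1$. The group $\langle U\rangle$ is not virtually nilpotent and fixes no domain, because the same holds for its image. Proposition \ref{P:compare} with $L=50$ gives $(1+\varepsilon)\omega(\q U)\ge\omega(U)\ge\xi(G)$.

For the second inequality, let $U\subset G$ generate a subgroup that is not virtually nilpotent. As before, we may assume that it fixes no domain and that $L(U,p)\le22$ for some point $p$. By Proposition \ref{P:compare}, $\langle\q U\rangle$ is either isomorphic to $\langle U\rangle$ or of exponential growth. In both cases it is not virtually nilpotent, so $\omega(U)\ge\omega(\q U)\ge\xi(\q G)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:set}]
If $\Q$ is empty, there is nothing to prove. If it has one element, then $G$ is virtually cyclic and both statements are trivial. Otherwise, take $\eta_0=(2\cdot10^5C_1)^{-1}$ and apply Proposition \ref{P:geom}, with $R=(C_1\eta)^{-1}$. The groups $\Stab(Y)$ and their quotients are virtually cyclic, so their invariant $\xi$ is infinite. Theorem \ref{T:main} now follows from Theorem \ref{T:spin}.

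In Theorem \ref{T:set}, we have $\omega(U)=0$ if $\langle U\rangle$ is finite or fixes a cylinder. In the remaining case, apply Propositions \ref{P:geom}(ii) and \ref{P:compare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:limit}]
Let $\xi$ be the asserted lower bound. Theorem \ref{T:main} gives $\xi(G_i)\ge\xi$ for all $i$. Let $U\subset G_\infty$ generate a subgroup that is not virtually nilpotent. Lift $U$ to a finite symmetric subset of $G_0$, and let $U_i$ be its image in $G_i$. No $\langle U_i\rangle$ is virtually nilpotent. For fixed $n$ and large $i$, we therefore have $|U^n|=|U_i^n|\ge e^{n\xi}$.
\end{proof}

\section{Large finite subgroups}

This section proves Theorem \ref{T:example}. We construct a group in which words containing many relators record much more information than any word in the quotient. We need an estimate for random walks.

\begin{lem}\label{L:walk}
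Let $J\ge2$ be an integer, and let $m$ be sufficiently large in terms of $J$. Let $e_0,\dots,e_{r-1}$ be integers with $\sum|e_i|\le m$, and give them independent uniform random signs. Then the expected number of distinct partial sums is at most $7m/J$.
\end{lem}

\begin{proof}
For some $b\in\{1,J^2,\dots,J^{2J-2}\}$, the steps with $b<|e_i|\le bJ^2$ have total size at most $m/J$. The larger steps cut the walk into at most $1+m/(bJ^2)$ runs. Consider a run of total size $m'$. By Doob's inequality, the walk formed by its steps of size at most $b$ has expected diameter at most $4\sqrt{bm'}$. Summing over the runs and using the Cauchy--Schwarz inequality, we bound the expected number of values by
\[
1+\frac m{J^2}+\frac mJ+4\sqrt{bm+\frac{m^2}{J^2}}.
\]
This is at most $7m/J$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
Fix an integer $k\ge\max\{2,1/\lambda\}$, a large $J$, and $m\ge J$ as in Lemma \ref{L:walk}. The group $F=\langle t\rangle*\langle a\mid a^k\rangle$ is virtually free, so $\langle t\rangle$ is separable in it by Hall's theorem \cite{Ha}. Hence there are a finite $F$-set $\Lambda$, with $|\Lambda|\ge m$, and an element $\sigma\in\Lambda$ that is fixed by $t$ but by no element of $F\setminus\langle t\rangle$ of length at most $m$.

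The group $F$ acts on $\Omega=\{\pm1\}^\Lambda$ by permuting coordinates. Let it act on $\Omega\times\Z/2m$ by
\[
a(f,z)=(af,z),\qquad t(f,z)=(tf,\,z+f(\sigma)).
\]
We call $z$ the \emph{level}. Let $V$ be the $F$-module of $\Z/2$-valued functions on $\Omega\times\Z/2m$. Let $V_0$ consist of the functions supported at level $0$, and let $V'$ consist of those vanishing at level $m$. Define an HNN extension and a generating set by
\[
G=\bigl\langle V\rtimes\langle t\rangle,\ a\ \bigm|\ ava^{-1}=a\cdot v\ \text{ for }v\in V'\bigr\rangle,\qquad U=V_0\cup\{t^{\pm1},a^{\pm1}\}.
\]

The action of $G$ on its Bass--Serre tree has finite edge stabilisers, so it is acylindrical. The axis of $a$ has stabiliser $V'\rtimes\langle a\rangle$, in which $a^k$ is central. Distinct translates of this axis share no edge. View the tree as $\delta$-hyperbolic for a sufficiently small $\delta$. Then the conjugates of $\langle a^k\rangle$ define a $C''(\lambda,\mu)$-family $\Q$ with $T(\Q)=k$, and $L(U)\le1\le\lambda T(\Q)$.

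\emph{Growth in $G$.} For $v_1,\dots,v_n\in V_0$, let $w=(v_1ta^k)\cdots(v_nta^k)$. Put $v'_0=0$, and write $t^{-1}\cdot(v'_{i-1}+v_i)=c_i+v'_i$, with $c_i$ supported at level $m$ and $v'_i\in V'$. Since $a^k$ centralises $V'$,
\[
w=(tc_1a^k)\cdots(tc_na^k)\,v'_n.
\]
By the normal form theorem for HNN extensions, $w$ determines the $c_i$. As $t$ fixes $\sigma$, each point at level $0$ first reaches level $m$ after exactly $m$ applications of $t^{-1}$. Thus $c_{i+m-1}=t^{-m}\cdot v_i$, and $w$ determines $v_1,\dots,v_{n-m+1}$. It follows that
\begin{equation}\label{E:lower}
\omega(U)\ge\frac{|\Omega|\log2}{k+2}.
\end{equation}

\emph{Growth in $\q G$.} Both $V$ and $F$ embed in $\q G$. Let $F_m$ be the ball of radius $m$ in $F$. A word of length less than $m$ in $t^{\pm1},a^{\pm1}$ never moves level $0$ to level $m$. Conjugation by such a word therefore takes $V_0$ into $V$, and $\q U^m\subset VF_m$.

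Let $g\in F_m$, and write $g^{-1}=t^{e_r}a^{b_r}\cdots t^{e_1}a^{b_1}t^{e_0}$ in normal form. Apply this word to $(f,z)$. Just before the syllable $a^{b_i}$ acts, the level is $z+z_i(f)$, where
\[
z_i(f)=\sum_{j<i}e_jf(\sigma_j),\qquad\sigma_j=(a^{b_j}t^{e_{j-1}}\cdots a^{b_1}t^{e_0})^{-1}\sigma.
\]
By the choice of $\Lambda$, the points $\sigma_0,\dots,\sigma_{r-1}$ are distinct. So the signs $f(\sigma_j)$ are independent when $f$ is uniform in $\Omega$. If $v\in V$ vanishes at all the points $(f,m-z_i(f))$, then $g^{-1}vg\in V$. By Lemma \ref{L:walk},
\[
[V:V\cap gVg^{-1}]\le2^{7m|\Omega|/J}.
\]
This index is the number of left cosets of $V$ in $VgV$. Since $|F_m|\le5^m$, we obtain $|\q U^{mn}|\le|V|\,\bigl(5^m2^{7m|\Omega|/J}\bigr)^n$ for all $n$. Together with \eqref{E:lower}, this gives
\[
\frac{\omega(\q U)}{\omega(U)}\le(k+2)\Bigl(\frac7J+\frac{\log5}{|\Omega|\log2}\Bigr).
\]
As $|\Omega|\ge2^J$, the right-hand side is less than $c$ for large $J$.
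\end{proof}

\end{document}
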